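\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Monopoles and symplectic leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem of realizing an open manifold as a leaf of a regular Poisson structure on a closed manifold. We show that an almost complex structure is not sufficient, even if the codimension is arbitrary. The obstructions come from the Seiberg--Witten equations on symplectic four-manifolds of bounded geometry, with no model prescribed for the ends. In particular, neither $\R^4$ minus a point nor $S^2\times S^2$ minus a point admits a symplectic form of bounded geometry, and neither is diffeomorphic to such a leaf.
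\end{abstract}

\maketitle

\section{Introduction}

A regular Poisson structure is a foliation together with a symplectic form along the leaves. The realization problem asks which manifolds occur as leaves when the ambient manifold is closed. It is the symplectic counterpart of a question of Sondow \cite{So}, and the following example shows what is involved.

The manifold $S^3\times\R=\C^2\setminus\{0\}$ is symplectic. It is also a leaf of the foliation of $S^3\times T^2$ defined by an irrational linear form $\theta$ on $T^2$. This foliation carries no leafwise symplectic form $\omega$. Indeed, since $H^1(S^3)=H^2(S^3)=0$, such a form would have a smooth leafwise primitive, and the volume form $\omega^2\wedge\theta$ would have integral zero. But this argument concerns the foliation and not the leaf. The same manifold may lie in another foliation, with exponential growth and with no invariant transverse measure.

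For a general open manifold $X$ the obvious necessary condition is the existence of an almost complex structure. If it holds, then $X$ has a symplectic form by a theorem of Gromov \cite{Gro}. By a theorem of Greene \cite{Gre}, $X$ also has a complete metric of bounded geometry. On a symplectic leaf these two structures exist and are compatible with each other. The question is whether this restricts the diffeomorphism type of $X$ any further.

The obstructions known to us depend on the ambient foliation. The smooth non-leaves of Ghys \cite{Gh} and of Inaba, Nishimori, Takamura and Tsuchiya \cite{INTT} concern codimension one. Bertelson \cite{B} found foliations which carry no Poisson structure although their leaves are symplectic. The closest work is that of Gironella and Toussaint \cite{GT}. They observed that symplectic leaves have bounded geometry, and they gave manifolds which are smooth leaves but not symplectic leaves in codimension one. Their examples do admit symplectic forms of bounded geometry.

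For closed four-manifolds, on the other hand, there are strong restrictions. They follow from the theorem of Taubes \cite{T} that the canonical Seiberg--Witten invariant of a symplectic manifold is $\pm1$, see \cite{KMT}. Kronheimer and Mrowka \cite{KM2} extended this theory to asymptotically flat almost K\"ahler ends, and Zhang \cite{Z} extended their analysis to ends of bounded geometry on which the symplectic form has a bounded primitive. Neither condition can be read off from the diffeomorphism type, and a leaf need not satisfy either of them.

Here we replace these conditions by a homological one. Let $(X,\omega)$ be an open symplectic four-manifold of bounded geometry such that $\omega$ vanishes on the radical of the intersection form. If the intersection form is nondegenerate, this holds for every $\omega$. We prove that each separating three-sphere in $X$ bounds a compact manifold with $b^+=0$ (Theorem \ref{t-sphere}). We also prove the adjunction inequality for surfaces of nonnegative square whose class is not in the radical (Theorem \ref{t-adj}).

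It follows that many open symplectic four-manifolds are not diffeomorphic to symplectic leaves in any codimension. Among them are $S^3\times\R$, every closed oriented four-manifold with two points removed, and every closed oriented four-manifold with indefinite intersection form and one point removed (Theorem \ref{t-non}). On these manifolds the conclusions of the theorems of Gromov and Greene cannot be achieved together.

The energy identity that we use goes back to \cite{T}, \cite{KM2}. The two degenerations of the metric are those of the closed case, see \cite{W}, \cite{Sa} for spheres and \cite{KM1} for surfaces. The new point is the proof that no energy is lost at infinity. It uses no decay estimate and no primitive of $\omega$. We cut off the distant part of a solution and show that its topological charge lies in the radical.

Sect.~\ref{s-bg} describes the class of manifolds that we study. In Sect.~\ref{s-eq} we introduce the equations and prove local estimates. In Sect.~\ref{s-mod} we show that the moduli space is compact and never empty. The two topological restrictions are derived in Sect.~\ref{s-top}, and Sect.~\ref{s-ex} contains the examples.

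\section{Symplectic manifolds of bounded geometry}\label{s-bg}

Let $(X,\omega)$ be a connected symplectic manifold without boundary. We say that it has \emph{bounded geometry} if there is a compatible almost complex structure $J$ with the following properties: the metric $g=\omega(\cdot,J\cdot)$ is complete and has positive injectivity radius, and the curvature tensor and $J$ are bounded together with each of their covariant derivatives. This property passes to covering spaces and to positive multiples of $\omega$. It is not affected by a modification on a compact set, such as a symplectic blow-up.

\begin{proposition}[cf.\ \cite{GT}]\label{p-leaf}
Every leaf of a smooth regular Poisson structure on a closed manifold has bounded geometry.
\end{proposition}

\begin{proof}
Choose a compatible complex structure on the tangent bundle of the foliation, and a finite foliated atlas whose charts are relatively compact in larger foliated charts. In the coordinates of the plaques, $g$, $g^{-1}$ and $J$ have derivatives of each order bounded independently of the plaque. Each point of a leaf is the center of a coordinate ball of fixed radius in some plaque. This gives all the required properties.
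\end{proof}

Now let $X$ be four-dimensional, oriented by $\omega^2$. The \emph{radical} of $X$ is the subspace of $H_2(X;\R)$ consisting of the classes whose intersection number with every class is zero. By Poincar\'e duality it is also the kernel of the cup product pairing on $H^2_c(X;\R)$. Until the end of Sect.~\ref{s-top} we make the following

\begin{assumption}\label{a}
$(X,\omega)$ is a connected noncompact symplectic four-manifold of bounded geometry, and $[\omega]$ vanishes on the radical.
\end{assumption}

The last condition holds if the intersection form is nondegenerate, and also if $\omega$ is exact outside a compact set.

\section{The monopole equations}\label{s-eq}

\subsection{The canonical solution}
Consider an oriented Riemannian four-manifold with scalar curvature $s$ and a spin$^c$ structure with spinor bundles $S^\pm$ and Clifford multiplication $\rho$. If $A$ is a spin$^c$ connection, we denote by $F_A$ one half of the curvature of the determinant connection. Thus $F_{A+i\eta}=F_A+i\,d\eta$ for a real 1-form $\eta$. For $\Phi\in S^+$, let $q(\Phi)$ be the imaginary self-dual form such that $\rho(q(\Phi))$ is the traceless part of $\Phi\Phi^*$. Then
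\[
|q(\Phi)|^2=\tfrac18|\Phi|^4,\qquad
\langle\rho(\nu)\Phi,\Phi\rangle=4\langle\nu,q(\Phi)\rangle
\]
for every imaginary self-dual $\nu$, and the Weitzenb\"ock formula reads
\begin{equation}\label{e-W}
D_A^*D_A=\nabla_A^*\nabla_A+\rho(F_A^+)+s/4.
\end{equation}
Given a smooth imaginary self-dual form $\mu$, the monopole equations for $x=(A,\Phi)$ are $\cS(x)=0$, where
\[
\cS(x)=\bigl(D_A\Phi,\ \sqrt2\,(F_A^+-q(\Phi)-\mu)\bigr).
\]
They are invariant under the gauge transformations $h\cdot x=(A-h^{-1}dh,h\Phi)$, where $h$ takes values in $S^1$.

On $X$ we use the canonical spin$^c$ structure, for which $S^+=\C\oplus\Lambda^{0,2}$. The section $\Phi_0=(1,0)$ has $q(\Phi_0)=i\omega/4$. Let $A_0$ be the spin$^c$ connection such that $\nabla_{A_0}\Phi_0=(0,b)$ for a 1-form $b$ with values in $\Lambda^{0,2}$. Since $\omega$ is closed, $D_{A_0}\Phi_0=0$, see \cite{T}. Therefore $x_0=(A_0,\Phi_0)$ solves the equations for the metric $g$ and the form
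\[
\mu_0=F_{A_0}^+-q(\Phi_0).
\]
We call these the \emph{canonical equations}. We write $F_{A_0}=if_0$.

\subsection{The energy identity}
For any metric and any $\mu$, set
\begin{equation}\label{e-e}
e(x)=|\nabla_A\Phi|^2+\tfrac s4|\Phi|^2+\tfrac14|\Phi|^4
+4\langle\mu,q(\Phi)\rangle+2|F_A^+-\mu|^2.
\end{equation}
By \eqref{e-W}, the difference $|\cS(x)|^2-e(x)$ is, up to sign, the divergence of the 1-form $v\mapsto\re\langle\nabla_{A,v}\Phi+\rho(v)D_A\Phi,\Phi\rangle$. This form vanishes on any open set where $x=x_0$.

In the canonical case write $\Phi=(\alpha,\beta)$ and $F_A=i(f_0+f)$. Let $\nabla$ be the diagonal part of $\nabla_A$, and define the gauge invariant function
\[
u(x)=|\nabla\alpha|^2+|\nabla\beta|^2+|f|^2+\tfrac14(1-|\Phi|^2)^2+|\beta|^2.
\]

\begin{lemma}\label{l-energy}
After multiplying $\omega$ by a sufficiently large constant, we have for the canonical equations and for every $x$
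\begin{equation}\label{e-point}
e=u+r+*(f\wedge(f+\omega))+d^*w,\qquad |r|\le u/2,
\end{equation}
where $w=-2\re\langle\beta,\alpha b\rangle$, and $r$ is a quadratic form in $(\nabla\alpha,\beta)$ with bounded coefficients.
\end{lemma}

\begin{proof}
Let $E=\rho(F_{A_0}^+)+s/4$. Substituting $\mu_0$ in \eqref{e-e} gives
\[
e=|\nabla_A\Phi|^2+\langle E\Phi,\Phi\rangle
+2|q(\Phi)-q(\Phi_0)|^2+2|f^+|^2+\langle f,\omega\rangle.
\]
The third term is $\frac14(1-|\Phi|^2)^2+|\beta|^2$. The last two add up to $|f|^2+*(f\wedge(f+\omega))$. For the first two we use
\[
\nabla_A\Phi=(\nabla\alpha-\langle\beta,b\rangle,\ \nabla\beta+\alpha b),
\qquad E\Phi_0=-(|b|^2,\nabla^*b).
\]
The second formula is \eqref{e-W} applied to $x_0$, and $\nabla^*b$ is computed with $A_0$. The terms $|b|^2|\alpha|^2$ cancel. The terms $2\re\langle\nabla\beta,\alpha b\rangle-2\re\langle\beta,\alpha\nabla^*b\rangle$ differ from $d^*w$ by a contraction of $b$, $\beta$ and $\nabla\alpha$. We obtain \eqref{e-point} with
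\[
|r|\le4|b|\,|\beta|\,|\nabla\alpha|+(|b|^2+|E|)\,|\beta|^2.
\]
If $\omega$ is replaced by $t\omega$, then $b$ and $E$ tend to zero uniformly as $t\to\infty$, by bounded geometry.
\end{proof}

All these formulas are local and gauge invariant. So they remain true if $S^\pm$ are twisted by a Hermitian line bundle whose connection has curvature $if$. If such a twisted pair $x$ is isomorphic to $x_0$ outside a compact set, integration gives
\begin{equation}\label{e-int}
\|\cS(x)\|_{L^2}^2=\int_X(u+r)+\int_Xf\wedge(f+\omega).
\end{equation}

\subsection{The linearized equations}
We denote by $L^2_m$ the Sobolev space of order $m$. By bounded geometry the Sobolev and interior elliptic estimates hold uniformly on unit balls. In particular $L^2_3$ is an algebra of continuous functions tending to zero at infinity, and the smooth functions with compact support are dense in it. The linearization of the equations, together with the gauge fixing condition, is
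\[
\cD_x(i\eta,\varphi)=\bigl(d\cS_x(i\eta,\varphi),\
d^*\eta-\re\langle i\Phi,\varphi\rangle\bigr).
\]

\begin{lemma}\label{l-inv}
After multiplying $\omega$ by a sufficiently large constant, the operator $\cD_{x_0}\colon L^2_3\to L^2_2$ of the canonical equations is invertible.
\end{lemma}

\begin{proof}
Consider first flat $\C^2$, where $r=0$. Let $\zeta=(i\eta,\varphi)$ have compact support, with $\varphi=(a_1+ia_2,\beta)$ and $a_1,a_2$ real. The second order part of \eqref{e-int} at $x_0$ is
\[
\|d\cS_{x_0}\zeta\|^2=\int|da_1|^2+|da_2+\eta|^2+|\nabla\beta|^2
+|d\eta|^2+a_1^2+|\beta|^2.
\]
When we add $\|d^*\eta-a_2\|^2$ the mixed terms cancel, and we get $\|\cD_{x_0}\zeta\|^2=\|\nabla\zeta\|^2+\|\zeta\|^2$. The operator has constant coefficients and acts between bundles of the same rank. By Fourier transformation, its formal adjoint obeys the same identity.

On $X$, fix a large radius $R$ and then rescale $\omega$ so that, on every ball of radius $2R$, the metric and the coefficients of $\cD_{x_0}$ are $C^1$-close to the flat ones in normal coordinates. Choose functions $\chi_j$ supported in such balls, with $\sum\chi_j^2=1$ and $\sum|d\chi_j|^2\le C/R^2$ for a universal constant $C$. Applying the flat estimate to $\chi_j\zeta$ and summing, we get
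\[
\|\zeta\|_{L^2_1}^2\le C'\|\cD_{x_0}\zeta\|^2+C'R^{-2}\|\zeta\|^2
\]
with $C'$ independent of $R$, and likewise for the adjoint. For large $R$ the last term can be absorbed. So $\cD_{x_0}\colon L^2_1\to L^2$ is injective with closed range. An $L^2$ section orthogonal to the range is in $L^2_1$ by the uniform elliptic estimates, and then vanishes by the inequality for the adjoint. The same estimates give invertibility from $L^2_3$ to $L^2_2$.
\end{proof}

From now on $\omega$ is scaled so that both lemmas hold and the injectivity radius exceeds $3$. This does not affect Assumption \ref{a}.

\subsection{Local estimates}
The first estimate is standard, cf.\ \cite[Sect.~5]{KM3}.

\begin{lemma}\label{l-loc}
Let $\Omega$ be a compact spin$^c$ four-manifold, possibly with boundary, and let $(g_k,\mu_k)$ converge smoothly on $\Omega$. Let $x_k$ be corresponding solutions of class $L^2_3$, with $\sup|\Phi_k|$ and $\|F_{A_k}\|_{L^2}$ bounded. Then, after passing to a subsequence and applying gauge transformations of class $L^2_4$, the $x_k$ converge smoothly on compact subsets of the interior.
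\end{lemma}

\begin{proof}
Write $A_k=A+i\eta_k$ with a fixed determinant connection for $A$. By a gauge transformation we make $\eta_k$ coclosed for the limit metric, with zero normal component on $\partial\Omega$ and bounded harmonic part. Then $\eta_k$ is bounded in $L^2_1$. The equations bound $d^+\eta_k$ in $L^\infty$. The interior $L^p$ estimates for $d^*+d^+$ and for the Dirac operator, applied alternately, now bound all derivatives of $\eta_k$ and $\Phi_k$.
\end{proof}

Where $\alpha\neq0$ we put $p=\alpha/|\alpha|$ and $\hat x=p^{-1}\cdot x$. This is the unique representative of $x$ with $\alpha>0$.

\begin{lemma}\label{l-eps}
For every $\Lambda$ there are $\delta,C>0$ with the following property. Let $B_1\subset B_2$ be concentric balls of radii $1$ and $2$ in $X$. Let $x$ solve the canonical equations on $B_2$, with $|\Phi|\le\Lambda$ and $\int_{B_2}u\le\delta$. Then $|\alpha|\ge\frac12$ on $B_1$ and
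\[
\|\hat x-x_0\|^2_{L^2_4(B_1)}\le C\int_{B_2}u.
\]
\end{lemma}

\begin{proof}
Take a sequence of balls and solutions with $\int u\to0$. In normal coordinates a subsequence of the structures $(g,J)$ converges smoothly, and Lemma \ref{l-loc} applies. The limit has $u=0$, that is, $\beta=0$, $|\alpha|=1$ and $\nabla\alpha=0$. It follows that for small $\delta$ the difference $\zeta=\hat x-x_0$ is defined on $B_{3/2}$ and is as small as we please in $C^8$.

Let $i\eta$ be the connection part of $\zeta$. In this gauge $|\nabla\alpha|^2=|d\alpha|^2+\alpha^2|\eta|^2$, so $|\zeta|^2\le Cu$ pointwise. Solve $d^*d\xi=d^*\eta$ on $B_{3/2}$ with zero boundary values, and put $\zeta'=e^{i\xi}\cdot\hat x-x_0$. Then $\|\zeta'\|_{L^2}\le C\|\zeta\|_{L^2}$, and $\zeta'$ is small in $C^6(B_{4/3})$. The connection part of $\zeta'$ is coclosed. Together with the monopole equations this gives a first order elliptic system, which we may regard as a homogeneous linear system for $\zeta'$ with coefficients bounded in $C^6$. Hence $\|\zeta'\|_{L^2_5(B_1)}\le C\|\zeta'\|_{L^2}$. Returning to the gauge $\alpha>0$ costs one derivative.
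\end{proof}

\section{The moduli space of the monopole equations}\label{s-mod}

\subsection{Perturbations}
Besides $X$ itself, we shall need the two manifolds obtained by cutting $X$ along a separating three-sphere and attaching balls. Let $Z$ denote any of these manifolds. The spin$^c$ structure of $X$ extends over the balls. A \emph{perturbation} on $Z$ is a smooth pair $(g',\mu)$ which is equal to $(g,\mu_0)$ outside a compact set. As usual we identify the spinor bundles of different metrics, and we identify spin$^c$ connections which have the same determinant connection.

Fix a smooth pair on $Z$ which is equal to $x_0$ outside a compact set. Let $\cC$ be the space of pairs which differ from it by an element of $L^2_3$, and let $\cG$ be the group of maps $h\colon Z\to S^1$ with $h-1\in L^2_4$. The moduli space is
\[
\cM(Z,g',\mu)=\{x\in\cC:\cS(x)=0\}/\cG.
\]
For a solution, the Dirac equation shows that the spinor differs from the fixed one by an element of $L^2_4$. We call a perturbation \emph{regular} if every solution $x$ has $\Phi\not\equiv0$ and $\cD_x$ surjective.

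\begin{lemma}\label{l-gen}
\
\begin{enumerate}
\item[(i)] The operator $\cD_x\colon L^2_3\to L^2_2$ is Fredholm. Its index $d(Z)$ depends neither on $x$ nor on the perturbation, and $d(X)=0$.
\item[(ii)] If $Z$ is noncompact, or closed with $b^+>0$, then any perturbation can be made regular by changing $\mu$ in a given ball. If $d(Z)<0$, the moduli space is then empty.
\item[(iii)] A smooth path between two regular perturbations on $X$, canonical outside a fixed compact set, can be changed in the same way, with fixed endpoints, so that the parametrized moduli space is a one-dimensional manifold. Its boundary consists of the moduli spaces at the endpoints.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x=x_0$ outside a compact set, we obtain a parametrix by patching an interior parametrix with the inverse given by Lemma \ref{l-inv}. Changing $x$ adds a multiplication operator with coefficients in $L^2_3$, which is compact from $L^2_3$ to $L^2_2$. Any two perturbations are joined by a path. This proves (i).

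Once (i) is known, the rest is proved as on a closed manifold, cf.\ \cite{KM2}. We recall the points to be checked. If $Z$ is noncompact, then $|\Phi|\to1$ at infinity. So $\cG$ acts freely, and $d^*d+|\Phi|^2\colon L^2_4\to L^2_2$, being an injective compact perturbation of $d^*d+1$, is invertible. If $x_k$ and $h_k\cdot x_k$ converge, then so do $h_k^{-1}dh_k$ and $(h_k-1)\Phi_k$, and hence $h_k$. Thus $\cC/\cG$ is a Hausdorff Hilbert manifold, with slices given by the last component of $\cD_x$.

Let $x$ be a solution with $\Phi\not\equiv0$, and let $(\psi,\nu,\xi)$ be orthogonal to the image of $\cD_x$ and to all variations of $\mu$ in the ball. Testing with infinitesimal gauge transformations gives $\xi=0$. On the ball we have $\nu=0$, and testing with 1-forms supported there gives $\psi=0$ wherever $\Phi\ne0$. By unique continuation for $D_A$ this is a nonempty open subset of the ball. By unique continuation for $\cD_x^*$ the triple vanishes everywhere. The Sard--Smale theorem, applied to a Banach space of smooth variations of $\mu$, now gives transversality, also for paths.

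Finally, on a closed $Z$, a solution with $\Phi\equiv0$ exists only if the harmonic part of $\mu$ has one particular value. If $b^+>0$ this is avoided generically, since a nonzero harmonic form does not vanish on a ball.
\end{proof}

\subsection{A priori bounds}
We return to $Z=X$. By \eqref{e-W} a solution satisfies
\[
\tfrac12d^*d|\Phi|^2+|\nabla_A\Phi|^2+\tfrac12|\Phi|^4
+\langle(\rho(\mu)+s/4)\Phi,\Phi\rangle=0.
\]
Since $|\Phi|\to1$ at infinity, the maximum principle gives
\begin{equation}\label{e-max}
|\Phi|^2\le\max\bigl\{1,\ \sup\,(2|\rho(\mu)|+|s|/2)\bigr\}.
\end{equation}
The next bound allows the metric to degenerate in a region $N$.

\begin{lemma}\label{l-bound}
Let $N\subset X$ be a compact domain, possibly empty. Suppose that there is a closed 2-form $\sigma$ which is equal to $2f_0$ on $N$ and to $\omega$ outside a compact set. Consider a family of perturbations which are canonical outside a fixed compact set, have $\mu=0$ on $N$, and whose restrictions to the closure of $X\setminus N$ form a compact set in the smooth topology. Then there are a compact set $K\supset N$, outside which all these perturbations are canonical, and a constant $C$, such that all solutions satisfy
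\[
\int_N\Bigl(|F_A|^2-\frac{s^2}{16}\Bigr)
+\frac12\int_{K\setminus N}|F_A|^2+\frac12\int_{X\setminus K}u\le C.
\]
\end{lemma}

\begin{proof}
Choose a function $\chi$ which vanishes near $N$ and near the set where some perturbation is not canonical, and which is equal to $1$ outside a compact set. Choose $K$ so that $\chi=1$ and $\sigma=\omega$ outside $K$. Put
\[
\tilde e=e-*(f\wedge(f+\sigma))-d^*(\chi w).
\]
If $x-x_0$ has compact support, then $f$ has a compactly supported primitive, and so $\int\tilde e=\int e=\|\cS(x)\|^2$. Outside $K$ we have $\tilde e=u+r$ by \eqref{e-point}. Thus both $\int\tilde e$ and $\|\cS(x)\|^2$ are continuous on $\cC$, and by density $\int\tilde e=0$ for every solution.

Outside $K$ we have $\tilde e\ge u/2$. On $K$ we use the identity
\[
2|F_A^+|^2-*(f\wedge f)=|F_A|^2+*(f_0\wedge(f_0+2f)).
\]
On $K\setminus N$ it shows that $\tilde e$ differs from $|\nabla_A\Phi|^2+\frac14|\Phi|^4+|F_A|^2$ by at most
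\[
C(1+|F_A|+|\Phi|^2+|\Phi|\,|\nabla_A\Phi|),
\]
so that $\tilde e\ge\frac12|F_A|^2-C'$. On $N$ it gives
\begin{align*}
\tilde e&=|\nabla_A\Phi|^2+\tfrac s4|\Phi|^2+\tfrac14|\Phi|^4+|F_A|^2+*(f_0\wedge f_0)\\
&\ge|F_A|^2-\tfrac1{16}s^2+*(f_0\wedge f_0).
\end{align*}
The integral of the last term does not depend on the metric.
\end{proof}

\subsection{Compactness}
We now show that energy does not escape to infinity. This is the only place where the condition on the radical is used. Fix a smooth proper function $\tau\colon X\to[0,\infty)$ with $|d\tau|\le1$.

\begin{proposition}\label{p-tail}
Let $x_k\in\cC$ solve the canonical equations outside a fixed compact set $K$. Suppose that $\sup|\Phi_k|$ and $\int_{X\setminus K}u(x_k)$ are bounded. Then a subsequence satisfies
\[
\lim_{R\to\infty}\ \sup_k\int_{\tau\ge R}u(x_k)=0.
\]
\end{proposition}

\begin{proof}
Pass to a subsequence such that the measures $u(x_k)\,d\mathrm{vol}$ converge vaguely on $X\setminus K$ to a finite measure $m$. Choose $R_0$ with $K\subset\{\tau<R_0-2\}$ and $m\{\tau\ge R_0-2\}<\delta$, where $\delta$ is given by Lemma \ref{l-eps}. Fix $R\ge R_0$. For all large $k$ that lemma applies to every ball with center in the compact set $\{R_0\le\tau\le R+1\}$. In particular $\zeta_k=\hat x_k-x_0$ is defined near this set.

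Let $\chi\colon\R\to[0,1]$ be smooth, equal to $0$ near $(-\infty,0]$ and to $1$ near $[1,\infty)$, and let $\chi_R=\chi(\tau-R)$. Define
\[
y_k=\begin{cases}
x_0,&\tau\le R,\\
x_0+\chi_R\zeta_k,&R\le\tau\le R+1,\\
x_k,&\tau\ge R+1,
\end{cases}
\]
where the last two pieces are glued by the gauge transformation $p_k=\alpha_k/|\alpha_k|$. Thus $y_k$ is a pair on $(X,g)$ for the spinor bundles twisted by some line bundle. It solves the canonical equations outside the middle region. Summing Lemma \ref{l-eps} over a covering of bounded multiplicity, we get
\begin{equation}\label{e-err}
\|\cS(y_k)\|^2\le C\int_{R-2\le\tau\le R+3}u(x_k),
\end{equation}
with $C$ independent of $R$ and $k$.

Next we determine the topological term in \eqref{e-int} for $y_k$. The form $f(x_k)-f(y_k)$ is closed and is supported in $\{\tau\le R+1\}$. Let $c_k\in H^2_c(X;\R)$ be its class. If we use $R_0$ in place of $R$, this form changes by $\pm d((\chi_{R_0}-\chi_R)\hat\eta_k)$, where $i\hat\eta_k$ is the connection part of $\zeta_k$. So $c_k$ lies in the image $V$ of $H_c^2(\{\tau<R_0+2\})$ in $H^2_c(X)$. The space $V$ is finite dimensional, since this map factors through the interior of a compact manifold with boundary.

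Approximate $x_k$ in $\cC$ by cutting off $x_k-x_0$ far outside $\{\tau\le R+1\}$, and let $x'$, $y'$ be the resulting approximations of $x_k$, $y_k$. Then $f(x')$ has a compactly supported primitive, so $f(y')$ represents $-c_k$. It is supported in $\{\tau\ge R\}$. Thus $c_k$ lies in the subspace $V_R\subset V$ of classes which have a representative with compact support in $\{\tau\ge R\}$.

The spaces $V_R$ decrease as $R$ grows, so they are constant for $R\ge R_1$, say. A class in $V_{R_1}$ has representatives supported outside any given compact set, and therefore belongs to the radical. Take $R\ge R_1$. Then $c_k^2=0$, and $c_k\cdot[\omega]=0$ by Assumption \ref{a}. So the topological term in \eqref{e-int} vanishes for $y'$. Passing to the limit $y'\to y_k$, we obtain
\[
\|\cS(y_k)\|^2=\int_X(u+r)(y_k)\ge\frac12\int_{\tau\ge R+1}u(x_k).
\]
Together with \eqref{e-err} this gives
\[
\limsup_{k\to\infty}\int_{\tau\ge R+1}u(x_k)\le2C\,m\{\tau\ge R-2\}.
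\]
The right-hand side tends to zero as $R\to\infty$. Since each $u(x_k)$ is integrable outside $K$, the proposition follows.
\end{proof}

\begin{theorem}\label{t-comp}
Let $Y$ be either $X$ or a closed domain in $X$ with smooth compact boundary. Let $(g_k,\mu_k)$ be perturbations on $X$ which are canonical outside a fixed compact set $K$ and converge smoothly on $Y$. Let $x_k\in\cC$ be corresponding solutions such that
\[
\sup|\Phi_k|,\qquad\int_K|F_{A_k}|^2,\qquad\int_{X\setminus K}u(x_k)
\]
are bounded. Then, for a subsequence, there are gauge transformations $h_k$ on $Y$, with $h_k-1\in L^2_4$, such that $h_k\cdot x_k-x_0$ converges in $L^2_3$ outside every neighborhood of $\partial Y$.
\end{theorem}

\begin{proof}
If $Y$ is compact this is Lemma \ref{l-loc}. In general, Proposition \ref{p-tail} and Lemma \ref{l-eps} give a subsequence and a number $R$, with $K\cup\partial Y\subset\{\tau<R-2\}$, such that $|\alpha_k|\ge\frac12$ on $\{\tau\ge R\}$. On this set the differences $\hat x_k-x_0$ are bounded in $L^2_4$, and their norms outside large compact sets are uniformly small. So we may assume that they converge there in $L^2_3$.

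Choose a compact domain $\Omega\subset Y$ which is a neighborhood in $Y$ of $Y\cap\{\tau\le R+2\}$. By Lemma \ref{l-loc} we may assume that $\gamma_k\cdot x_k$ converges smoothly in the interior of $\Omega$, for suitable gauge transformations $\gamma_k$. On $Y\cap\{R\le\tau\le R+1\}$ the functions $\gamma_kp_k$ then converge smoothly. After discarding finitely many terms and renumbering, we can write $\gamma_kp_k=\gamma_1p_1e^{i\theta_k}$ there, with convergent real functions $\theta_k$. Put
\[
h_k=\begin{cases}
\gamma_1^{-1}\gamma_k,&\tau\le R,\\
\gamma_1^{-1}\gamma_ke^{-i\chi_R\theta_k},&R\le\tau\le R+1,\\
p_1p_k^{-1},&\tau\ge R+1.
\end{cases}
\]
The three definitions match. We have $h_k-1\in L^2_4$, because $\alpha_k-1\in L^2_4$. By construction $h_k\cdot x_k$ converges on each of the three regions, away from $\partial Y$.
\end{proof}

\subsection{Existence of solutions}

\begin{theorem}\label{t-ex}
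The moduli space $\cM(X,g',\mu)$ is nonempty for every perturbation $(g',\mu)$.
\end{theorem}

\begin{proof}
Let $x\in\cC$ solve the canonical equations. By \eqref{e-int} and density, $\int(u+r)=0$, so $u=0$. Hence $\beta=0$, $|\alpha|=1$ and $\nabla\alpha=0$. This means that $\alpha\in\cG$ and $x=\alpha\cdot x_0$. So $\cM(X,g,\mu_0)$ is a single point, and $(g,\mu_0)$ is regular by Lemma \ref{l-inv}.

Suppose that $\cM(X,g',\mu)$ is empty. Then $(g',\mu)$ is regular as well, and we join it to $(g,\mu_0)$ by a path as in Lemma \ref{l-gen}\,(iii). The parametrized moduli space is compact: this follows from \eqref{e-max}, Lemma \ref{l-bound} with $N=\emptyset$ and $\sigma=\omega$, and Theorem \ref{t-comp} with $Y=X$. We have obtained a compact one-dimensional manifold with exactly one boundary point, which is impossible.
\end{proof}

\section{Embedded spheres and surfaces}\label{s-top}

We now apply Theorem \ref{t-ex} to two families of metrics.

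\subsection{Separating three-spheres}

\begin{theorem}\label{t-sphere}
Under Assumption \ref{a}, every smoothly embedded separating three-sphere in $X$ bounds a compact submanifold with $b^+=0$.
\end{theorem}

\begin{proof}
Write $X=Z_1\#Z_2$ accordingly, and suppose that each $Z_j$ is either noncompact or closed with $b^+>0$.

The manifold $Z_1\sqcup Z_2$ is obtained from $X\sqcup S^4$ by cutting along the given sphere and the equator and regluing. To compute the indices we may take the metrics cylindrical near these spheres, the connections trivial and the spinors zero there. The index is invariant under such a regluing, by the excision principle \cite[Sect.~7.1]{DK}. On $S^4$ the operator $d^*+d^+$ has index $-1$ and the Dirac operator has index $0$. Hence
\[
d(Z_1)+d(Z_2)=d(X)-1=-1.
\]
We may therefore assume that $d(Z_1)<0$. On each $Z_j$ choose a perturbation $(g_j,\mu_j)$ such that the attached ball is the flat ball $\{|z|\le3\}$ and $\mu_j=0$ on it. By Lemma \ref{l-gen}\,(ii) we may arrange that
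\begin{equation}\label{e-empty}
\cM(Z_1,g_1,\mu_1)=\emptyset.
\end{equation}

Let $\psi\ge0$ be a smooth function supported in $\{|z|<2\}$ and equal to $1$ for $|z|\le1$. For small $\lambda>0$ remove $\{|z|<\lambda\}$ from both balls, glue along $|z|=\lambda$, and use on both sides the metric
\[
\bigl(1+\lambda^2\psi(z)/|z|^2\bigr)^2|dz|^2.
\]
Where $\psi=1$ this metric is scalar flat and is invariant under the inversion in $|z|=\lambda$. So we obtain smooth perturbations on $X$. We choose the identifications with $X$ independent of $\lambda$ outside the region $|z|<\frac12$. Let $N$ be the union of the two regions $\lambda\le|z|\le2$. The perturbations do not depend on $\lambda$ outside $N$, and the volume and scalar curvature of $N$ stay bounded as $\lambda\to0$. Since $2f_0-\omega$ is exact near $N$, a form $\sigma$ as in Lemma \ref{l-bound} exists.

By Theorem \ref{t-ex} there are solutions $x_k$ for a sequence $\lambda_k\to0$. By \eqref{e-max} and Lemma \ref{l-bound} they satisfy the hypotheses of Theorem \ref{t-comp}, with $Y=Z_1\setminus\{|z|<\frac12\}$. We get a limit solution for $(g_1,\mu_1)$ on the interior of $Y$, which has the behavior at infinity required in the definition of $\cC$.

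Lemma \ref{l-loc} and a diagonal argument also give limits on all the annuli $\{\epsilon<|z|<2\}$. On overlaps these limits are gauge equivalent, because the derivatives of the transition functions are differences of convergent connection forms. The annuli are simply connected, so the transition functions have logarithms and can be cut off. Thus the limit extends to a solution $(A,\Phi)$ on $Z_1\setminus\{0\}$, with $\Phi$ bounded and $F_A$ square integrable near $0$.

It remains to remove the singularity, cf.\ \cite{Sa}. In dimension four there are cut-off functions around $0$ whose differentials tend to zero in $L^2$. Hence $F_A$ is closed as a current across $0$, and near $0$ we can write $F_A=i\,d\eta$ with $d^*\eta=0$. As $F_A^+=q(\Phi)$ is bounded, $\eta$ has first derivatives locally in $L^p$ for every finite $p$. The punctured ball is simply connected. So, after a gauge transformation which is trivial outside it, $A$ is the trivial connection plus $i\eta$ near $0$. The bounded spinor $\Phi$ solves the Dirac equation weakly across $0$, by the same cut-off argument. Elliptic regularity now shows that $(A,\Phi)$ is smooth at $0$. This contradicts \eqref{e-empty}.
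\end{proof}

\subsection{The adjunction inequality}

\begin{theorem}\label{t-adj}
Under Assumption \ref{a}, let $\Sigma\subset X$ be a smoothly embedded closed connected oriented surface of genus $\gamma\ge1$. If $\Sigma\cdot\Sigma\ge0$ and $[\Sigma]$ is not in the radical, then
\[
|c_1(X)\cdot\Sigma|+\Sigma\cdot\Sigma\le2\gamma-2.
\]
In particular, $X$ contains no smoothly embedded two-sphere of positive self-intersection.
\end{theorem}

\begin{proof}
Suppose first that $\Sigma\cdot\Sigma=0$, and let $N=\Sigma\times D^2$ be a tubular neighborhood. Since $[\Sigma]$ is not in the radical, there is a closed compactly supported 2-form $\nu$ with $\int_\Sigma\nu=\int_\Sigma(2f_0-\omega)$. Then $2f_0-\omega-\nu=d\kappa$ near $N$, for a compactly supported 1-form $\kappa$. The form $\sigma=\omega+\nu+d\kappa$ is as required in Lemma \ref{l-bound}.

Give $\Sigma$ a metric of constant curvature and area $1$, and $S^1$ the metric of length $1$. Choose a perturbation with $\mu=0$ on $N$ whose metric is a product near a hypersurface $\Sigma\times S^1$ in the interior of $N$. Insert there a cylinder of length $T$. For each $T$ there is a solution, by Theorem \ref{t-ex}. On the cylinder $s=-4\pi(2\gamma-2)$, and on each copy of $\Sigma$ we have $|\int_\Sigma F_A|=\pi|c_1(X)\cdot\Sigma|$. So Lemma \ref{l-bound} and the Cauchy--Schwarz inequality give
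\[
\pi^2T\bigl((c_1(X)\cdot\Sigma)^2-(2\gamma-2)^2\bigr)\le C,
\]
with $C$ independent of $T$. Letting $T\to\infty$ proves the inequality.

If $n=\Sigma\cdot\Sigma>0$, blow up $n$ small Darboux balls disjoint from $\Sigma$. This preserves Assumption \ref{a}. Join $\Sigma$ by tubes to the $n$ exceptional spheres, oriented so that their Chern numbers add to $|c_1(X)\cdot\Sigma|$ in absolute value. The new surface has genus $\gamma$, self-intersection zero, and Chern number of absolute value $|c_1(X)\cdot\Sigma|+n$. It has nonzero intersection with an exceptional sphere, so the first case applies.

The last assertion follows by adding a trivial handle to the sphere.
\end{proof}

\section{Examples}\label{s-ex}

\subsection{Punctured manifolds}
Removing finitely many points from a four-manifold does not change its intersection form. Let $Y$ be a connected oriented four-manifold without boundary and with nondegenerate intersection form, for instance a closed one. Then the homological condition in Assumption \ref{a} holds for every symplectic form on a punctured copy of $Y$.

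If $Y$ is noncompact, or if at least two points are removed, a small sphere around a puncture has two noncompact sides. If $Y$ is closed and indefinite and one point is removed, the compact side has $b^+>0$ for both orientations. In either case Theorem \ref{t-sphere} excludes a symplectic form of bounded geometry.

The exception in that theorem is necessary: the blow-up of $\C^2$ at finitely many points has bounded geometry, and it is a punctured definite manifold. Nor can the sphere be replaced by an arbitrary hypersurface. Indeed, the exact symplectic manifolds with two convex boundary components found by McDuff \cite{M} satisfy Assumption \ref{a} once conical ends are attached.

\subsection{Plumbings}
Let $X$ be the interior of the plumbing of two disk bundles over $S^2$, with Euler numbers $m>0$ and $-n<0$. Its intersection form has determinant $-mn-1$. For either orientation $X$ contains a sphere of positive self-intersection. By Theorem \ref{t-adj} it has no symplectic form of bounded geometry.

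\subsection{Manifolds with vanishing second homotopy group}
Let $(X,\omega)$ be a symplectic four-manifold of bounded geometry such that $\omega$ vanishes on $\pi_2(X)$. The universal covering $\tilde X$ is then exact, hence noncompact, and satisfies Assumption \ref{a}. An embedded three-sphere in $X$ lifts to $\tilde X$ and separates it. By Theorem \ref{t-sphere} the lift bounds a compact domain, so the sphere is null-homologous in $X$. If $\pi_2(X)=0$, this applies to every $\omega$ of bounded geometry, with no condition on the intersection form.

\subsection{Summary}
Combining these examples with Proposition \ref{p-leaf}, we obtain the following

\begin{theorem}\label{t-non}
None of the following open manifolds admits a symplectic form of bounded geometry. Consequently none of them is diffeomorphic to a leaf of a smooth regular Poisson structure on a closed manifold of any dimension.
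\begin{enumerate}
\item[(i)] The complement of a point in a connected noncompact oriented four-manifold with nondegenerate intersection form. This includes $S^3\times\R$ and every closed connected oriented four-manifold with $k\ge2$ points removed.
\item[(ii)] The complement of a point in a closed connected oriented four-manifold with indefinite intersection form, such as $S^2\times S^2$, $T^4$ or a $K3$ surface.
\item[(iii)] The interior of a plumbing of two disk bundles over $S^2$ with Euler numbers of opposite signs.
\item[(iv)] Any connected open four-manifold with $\pi_2=0$ which contains a smoothly embedded three-sphere that is not null-homologous.
\end{enumerate}
\end{theorem}

The manifolds $S^3\times\R$ and the punctured $S^2\times S^2$, $T^4$ and $K3$ are open subsets of K\"ahler manifolds. So an open almost complex manifold, even a simply connected K\"ahler one, need not be diffeomorphic to a symplectic leaf in any codimension.

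\begin{remark}
The argument is specific to leaves of dimension four, and it gives no obstruction in dimension six or more. We also do not know whether Theorem \ref{t-sphere} holds without the condition on the radical.
\end{remark}

\end{document}
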